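# External Memory Planar Point Location with Optimal Queries and Sublogarithmic Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a deterministic external memory data structure for vertical ray shooting among $N$ non-crossing segments, the standard formulation of dynamic planar point location. For every constant $0<\varepsilon\le\frac12$, it answers queries in worst-case $O(\log_B N)$ IOs, supports insertions and deletions in amortized $O(1/B^{1-\varepsilon})$ IOs, and occupies linear space. The block size $B$ must be at least $\log^c N$, for a constant $c$ depending on $\varepsilon$. The query bound is optimal. The best previous linear space structures needed $O(\log_B N(\log\log_B N)^3)$ IOs per query with superlogarithmic updates, or $O(\log_B^2N)$ IOs per query with logarithmic or sublogarithmic updates.

## 1 Introduction

We study how to maintain a set $S$ of $N$ interior-disjoint segments in the plane in external memory, subject to three operations.

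- **Insert$(s)$** adds the segment $s$, which must not cross any segment of $S$. The record of $s$ receives a serial number.
- **Delete$(s)$** removes a segment $s\in S$, given its record (endpoints and serial number).
- **Shoot$(q)$** reports the first segment of $S$ hit by the upward vertical ray from the point $q$.

If $S$ is the edge set of a connected subdivision, the face containing $q$ is obtained from the reported edge by standard techniques [6]. Like the earlier papers, we therefore concentrate on ray shooting.

### 1.1 Previous work

In internal memory, a long line of work, including [15, 8, 13], led to the structure of Nekrich [20] with $O(\log N)$ query and update time. In external memory, static structures with linear space and $O(\log_B N)$ query cost were given by Goodrich et al. [16] and Arge et al. [5].

Dynamic external structures were developed by Agarwal et al. [1], Arge and Vahrenhold [6], and Arge et al. [4]. All three perform a separate search at each node of a path in a base tree, which costs $O(\log_B^2N)$ IOs. Munro and Nekrich [19] broke this barrier and came within $\log\log_B N$ factors of the B-tree bounds. To our knowledge it has remained open whether queries and updates can both be done in $O(\log_B N)$ IOs. Table 1 lists the bounds.

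| Reference | Query | Insertion | Deletion |
|---|---|---|---|
| [1], monotone subdivisions | $\log_B^2N$ | $\log_B^2N$ | $\log_B^2N$ |
| [6] | $\log_B^2N$ | $\log_B^2N$ | $\log_BN$ |
| [4] | $\log_B^2N$ | $\log_BN$ | $\log_BN$ |
| [19] | $\log_BN(\log\log_BN)^3$ | $\log_BN(\log\log_BN)^2$ | as insertion |
| [19], horizontal segments | $\log_BN\log\log_BN$ | $\log_BN\log\log_BN$ | as insertion |
| [17] | $\log_B^2N$ | $(\log_BN)/B^{1-\varepsilon}$ | as insertion |
| **New**, $B\ge\log^cN$ | $\log_BN$ | $1/B^{1-\varepsilon}$ | as insertion |

*Table 1: Asymptotic IO bounds of linear space structures. Update bounds are amortized.*

**Buffered updates.** With the buffers of Arge [3], a B-tree of degree $B^\varepsilon$ supports updates in $O((\log_BN)/B^{1-\varepsilon})$ IOs and searches in $O(\log_BN)$ IOs [11]. Brodal [10] obtained the same trade-off for 3-sided range reporting and top-$k$ queries. Iacono, Karsin and Koumoutsos [17] used buffered priority search trees to reach this update bound for point location, but their queries cost $O(\log_B^2N)$ IOs.

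### 1.2 Model of computation

We use the model of Aggarwal and Vitter [2]. A block holds $B$ coordinates or pointers, and computation in internal memory is free. The internal memory size $M$ need only be a sufficiently large constant times $B$. We assume $N\ge B^2$. For smaller sets, the bounds hold with $B^2$ in place of $N$.

Segments are non-vertical and exclude their endpoints, so the segments of $S$ are disjoint. Two disjoint segments have the same order on every vertical line meeting both. By symbolic perturbation, a query point lies on no segment and on none of the vertical lines used by the structure or passing through an endpoint.

A *slab* is the open region between two vertical lines, possibly at infinity. A segment *spans* a slab if it meets every vertical line in the slab. A segment that meets a slab without spanning it has an endpoint inside it.

Throughout we let
$$\Delta=\lceil B^{\varepsilon/10}\rceil,\qquad k=\lfloor B/\log N\rfloor .$$
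The notation $\tilde O$ hides a factor $\log^{O(1)}N$ with an absolute exponent. We choose $c$ so large that each of the finitely many hidden factors is smaller than $\Delta$. Until Section 7, we treat $N$ as a fixed parameter.

We use three known results.

- **(A)** Brodal [10, Theorem 1]. For constant $0<\delta\le\frac12$, there is a linear space, comparison based structure for $n$ points with updates in amortized $O((\log_Bn)/B^{1-\delta})$ IOs. It reports the $f$ highest points in an $x$-range in amortized $O(\log_Bn+f/B)$ IOs. Deleting an absent point has no effect.
- **(B)** Arge et al. [7]. In $O(\frac nB\log_{M/B}\frac nB)$ IOs, $n$ disjoint segments can be put in a total order that agrees with their order along every vertical line.
- **(C)** Rado [23]. Every finite point set $P$ in the plane has a *centerpoint*: a point $p$ in its convex hull such that any halfplane avoiding $p$ contains at most $\frac23|P|$ of the points.

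### 1.3 Our results

**Theorem 1.** *For every constant $0<\varepsilon\le\frac12$ there is a constant $c$ such that the following holds when $B\ge\log^cN$. There is a deterministic data structure using $O(N/B)$ blocks that supports Insert and Delete in amortized $O(1/B^{1-\varepsilon})$ IOs and Shoot in worst-case $O(\log_BN)$ IOs.*

Serial numbers are needed only to obtain linear space and sublogarithmic deletions together. If deletions supply just the endpoints, we get the same query bound either with linear space and $O(\log_BN)$ IOs per update, or with $O(N/B^{1-\varepsilon})$ blocks and $O(1/B^{1-\varepsilon})$ IOs per update.

Our starting point is the method of Brodal [10]. He lowers the degree to a small power of $B$, so that one block of delayed updates pays for rebuilding many blocks. He stores more extreme elements in advance than the delayed deletions can cancel. An approximate threshold then turns a top-$k$ query into a range query. We apply these ideas to the $k$ first segments on a ray, and we also use his structure as a subroutine.

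The obstacle is that segments of $O(\log_BN)$ different widths are buffered at $O(\log_BN)$ different ages, which leaves $O(\log_B^2N)$ places to search. Our main contribution is a decomposition in which $O(1)$ IOs always dispose either of one age for all remaining widths, or of one width for all remaining ages.

The decomposition uses the logarithmic method [9], fractional cascading [14], and slabs cut by spanning segments as in Preparata's trapezoid method [22]. It is related in spirit to the incremental nearest neighbor structure of Iacono and Nekrich [18], which either searches a component or certifies that it is irrelevant.

The bounds match the comparison based lower bounds for dictionaries, which are the special case of horizontal segments with a common $x$-range. A search needs $\Omega(\log_B\frac NM)$ IOs. Moreover, suppose insertions cost amortized $\lambda/B$ IOs, where $\lambda=O(B/\log^3N)$ and $N\ge M^2$. Then some search needs $\Omega(\log\frac NM/\log(\lambda\log^2N))$ IOs [11]. Hence, in that model, the factor $B^\varepsilon$ cannot be lowered to $B^{o(1)}$ for superpolylogarithmic $B$. We do not settle the case $B<\log^cN$.

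**Outline of paper.** Section 2 gives an auxiliary structure that is used only during updates. Section 3 defines the main structure, which has superlinear space. Sections 4 and 5 treat its updates and queries. Section 6 reduces the space, and Section 7 completes the proof by global rebuilding.

## 2 A structure with slow queries

For slabs $J\subset I$, let $\Lambda(I,J)$ be the set of stored segments that span $J$ but not $I$. For $p\in J$ and $f=O(B)$, the query $\mathrm{Neighbors}(I,J,p,f)$ returns the $f$ lowest segments of $\Lambda(I,J)$ on or above $p$, and the $f$ highest strictly below $p$. Here and later, if fewer segments exist than are asked for, all of them are meant.

**Theorem 2.** *Consider $N^{O(1)}$ operations on a set that always consists of at most $n$ disjoint segments, where $B\le n=O(N)$. Updates can be supported in amortized $\tilde O(\Delta/B)$ IOs and Neighbors queries in amortized $\tilde O(1)$ IOs, using $\tilde O(n/B)$ blocks.*

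**Data structure.** Store a key $a$ as $(a,a)$ and $(a,-a)$ in two instances of (A) with $\delta=\varepsilon/10$, where the minus sign denotes the reversed order. This gives a *dictionary* with updates in amortized $\tilde O(\Delta/B)$ IOs. It reports $O(B)$ predecessors or successors in amortized $\tilde O(1)$ IOs.

We keep the latest fewer than $B$ insertions in a list. The other segments form $O(\log N)$ components, which are merged like the digits of a binary counter that is incremented every $B$ insertions. A merge first carries out all delayed deletions in the merged components. The segments of a component were thus present simultaneously, and are disjoint.

A component is a binary two-level range tree. Its primary tree is ordered by left $x$-coordinate and its secondary trees by right $x$-coordinate, with ties broken lexicographically. Leaves hold up to $B$ segments, and every node has a buffer for $B$ deletions.

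Suppose that one vertical line meets all segments below a secondary node. Then the node stores these segments in a static array sorted along the line, and stores the undeleted ones in a dictionary. The key of a segment is the height of its supporting line at that vertical line, followed by the segment itself.

**Updates.** A deletion is applied to the list and is put in the root buffer of every component. A full buffer is *flushed*. A primary node forwards each deletion to the proper child and to its secondary root. A secondary node forwards it to the proper child and to its dictionary. Leaves carry out the deletions they receive.

A flush costs $O(1)$ IOs per block of deletions, apart from the dictionary updates. A deletion visits $O(\log^3N)$ nodes, and an inserted segment is put in $O(\log^3N)$ arrays and dictionaries over all merges. This gives the update bound. At any time, a component stores $O(\log^2N)$ copies of at most $n$ segments, which gives the space bound.

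**Queries.** In terms of the two $x$-coordinates of a segment, $\Lambda(I,J)$ is a union of two disjoint rectangles. In each component these decompose into $\tilde O(1)$ secondary nodes and partially covered leaves. We flush all buffers on the paths to these nodes, top-down, and scan the leaves.

At a fully covered node all segments span $J$. A binary search in its array therefore converts $p$ to a position among the keys, and the dictionary returns $f$ undeleted segments on either side. We merge these answers with the relevant segments of the list. This takes amortized $\tilde O(1)$ IOs, since any further flush is of a full buffer and is paid for by its deletions. Theorem 2 follows.

## 3 The data structure

Sections 3–5 prove the following theorem, which does not use serial numbers.

**Theorem 3.** *Let $B\le n=O(N)$. Starting from the empty set, $n$ updates can be supported in amortized $O(\Delta^6/B)$ IOs each, using $O(\Delta^3n/B)$ blocks. The $k$ first segments hit by an upward ray can be reported in worst-case $O(\log_BN)$ IOs.*

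**Versions.** Let $Z$ be the current set, after $t$ updates. We keep a log of all updates. Let $\ell$ be the least integer with $k\Delta^\ell>n$, and put
$$m=2\ell=O(\log_BN),\qquad F=(m+1)k=O(B).$$
For $0\le i\le\ell$, let $t_i$ be the largest multiple of $k\Delta^i$ not exceeding $t$, and let $Z_{2i}$ be the set as it was after $t_i$ updates. For $i<\ell$, let $Z_{2i+1}=Z_{2i}\cap Z_{2i+2}$. Then
$$Z_0\supseteq Z_1\subseteq Z_2\supseteq Z_3\subseteq\cdots\subseteq Z_m=\emptyset .$$
Segments from distant versions may cross, but the segments of $Z_j\cup Z_{j+1}$ are disjoint. The symmetric difference $D_j$ of $Z_j$ and $Z_{j+1}$ has size at most
$$n_j=k\Delta^{\lfloor j/2\rfloor+1}.$$

For each $j$ there is a static *level* $j$. It consists of a binary tree $T_j$ of slabs and of cells bounded by *separators*, which are segments of $Z_j$. Level $m$ is a single leaf without separators. The other levels are defined in order of decreasing $j$.

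Let $A_j$ consist of $D_j$ and the separators of level $j+1$. Then $A_j\subseteq Z_j\cup Z_{j+1}$, so no segment of $A_j$ crosses a segment of $Z_j$.

**Trees.** Let $X_j$ be the multiset of the $x$-coordinates of the endpoints of $A_j$, together with the split values of $T_{j+1}$. The root of $T_j$ is the whole plane.

- A slab containing at most $k$ values of $X_j$ is a leaf. It stores the at most $k$ segments of $D_j$ that have an endpoint inside it.
- Any other slab is split in two. If it is an internal node of some $T_{j'}$ with $j'>j$, we split it at the same value as there. Otherwise we split it at the median of the values of $X_j$ inside it.

All the $T_j$ are thus top parts of one binary tree. A split introduced by level $j$ halves the number of values of $X_j$. Each level therefore introduces $O(\log N)$ splits on a path, and the height is $H=\tilde O(1)$.

For a slab $I$, let $w_j(I)$ be the number of leaves of $T_j$ that meet $I$. A leaf of $T_j$ meets at most $k+1$ leaves of $T_{j+1}$, so
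$$w_{j+1}(I)\le(k+1)\,w_j(I).\tag{1}$$

The *strips* of an internal node $I$ of $T_j$ are its maximal descendants $J$ in $T_j$ with
$$w_j(J)\le\max\{1,\;w_j(I)/\Delta\}.\tag{2}$$
They partition $I$, apart from their boundaries. At each depth fewer than $\Delta$ nodes in the subtree of $I$ violate (2), so $I$ has at most $2\Delta H$ strips. The node $I$ stores their boundaries and addresses. We call $(I,J)$ a *pair* of level $j$ if $J$ is a strip of $I$.

**Cells.** For a pair $(I,J)$ of level $j$, define
$$\Lambda_j(I,J)=\{s\in Z_j: s\text{ spans }J\text{ but not }I\},$$
$$A_j(I,J)=\{s\in A_j: s\text{ meets }J\text{ and does not span }I\}.$$
The separators of the pair are a subset of $\Lambda_j(I,J)$, chosen in Section 4. They are stored bottom-up in an array that ends with a sentinel at $y=+\infty$.

The separators cut $J$ into *cells*. A cell includes the separator that bounds it from above, called its *top*, and excludes the one that bounds it from below. The part inside $J$ of any segment of $A_j(I,J)$ or $\Lambda_j(I,J)$ lies in a single cell.

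A cell is *light* if it contains at most $k$ segments of $A_j(I,J)$. A light cell stores those of them that belong to $D_j$. A cell is a *gap* if it contains no segment of $\Lambda_j(I,J)$ other than its top.

Every cell stores its *fringe*. This consists of the $F$ highest segments of $\Lambda_j(I,J)$ on or below its top, and the $F$ lowest strictly above its top.

**Invariants.** Every level $j<m$ satisfies the following.

1. Every cell is light or a gap.
2. The number of nodes and cells is $\tilde O(\Delta n_j/B)$, and in particular at most $n_j/\Delta$.

**Links.** The boundaries and addresses of the leaves of $T_j$ are kept in a sorted array. Each leaf lists its at most $H$ ancestors, and points to the leftmost leaf of $T_{j+1}$ that it meets.

The cells of consecutive levels are connected by fractional cascading. Let $(I,J)$ be a pair of level $j$, and let $U\subseteq I$ be an internal node of $T_{j+1}$. Consider the separators of all pairs $(U',V')$ of level $j+1$ with $U'\subseteq U$. They belong to $A_j$ and do not span $I$, so those that meet $J$ belong to $A_j(I,J)$.

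The *catalog* $C(I,J,U)$ has an entry for each cell of $(I,J)$ that contains such a separator, and an entry for the topmost cell. For each strip $V$ of $U$ that meets $J$, the entry of a cell $\gamma$ stores:

- a pointer to the lowest separator of $(U,V)$ lying in $\gamma$ or in a higher cell, or to the sentinel if there is none;
- if $V$ is internal in $T_{j+1}$, a pointer to the lowest entry of $C(I,J,V)$ that is not below $\gamma$.

Finally, if $I$ is internal in $T_{j+1}$, each cell of $(I,J)$ points to the lowest entry of $C(I,J,I)$ that is not below it.

## 4 Updates

An update is appended to the log and applied to an instance $\mathcal R$ of Theorem 2. When $t$ becomes a multiple of $k$, let $i$ be maximal such that $k\Delta^i$ divides $t$. The versions $Z_j$ with $j\ge 2i+2$ have not changed. We rebuild the levels $2i+1,2i,\dots,0$, in this order.

While level $j$ is being built, $\mathcal R$ must store $Z_j$. For $j\le2i$ this is the current set. For $j=2i+1$ we temporarily delete $D_{2i}$ from $\mathcal R$, and reinsert it afterwards. This costs amortized $\tilde O(\Delta n_j/B)$ IOs.

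By Invariant 2 for level $j+1$, and since $n_{j+1}\le\Delta n_j$, we have $|A_j|\le2n_j$ and $|X_j|\le5n_j$. Level $j$ is built in five steps.

(*i*) We obtain $D_j$ by sorting the relevant at most $n_j$ entries of the log. We then form $A_j$ and sort $X_j$. This takes $\tilde O(n_j/B)$ IOs.

(*ii*) We build $T_j$ top-down. Each depth has at most $|X_j|/k$ internal nodes, so there are $\tilde O(n_j/B)$ nodes. A node costs $\tilde O(1)$ IOs, spent on binary searches in $X_j$ and on following the corresponding nodes of the older trees. Listing the strips of a node costs $\tilde O(\Delta)$ IOs.

(*iii*) We pass $A_j$ down the tree, giving each node the segments that have an endpoint inside it. One scan of this list per strip produces the sets $A_j(I,J)$. A segment reaches at most $2H$ internal nodes, so
$$\sum_{(I,J)}|A_j(I,J)|=\tilde O(\Delta n_j).\tag{3}$$
The step takes $\tilde O(\Delta n_j/B)$ IOs.

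(*iv*) We choose the separators of each pair $(I,J)$. Represent each segment of $A_j(I,J)$ by one of its points inside $J$. Start with $J$ as a single unmarked cell, and proceed in rounds.

In a round, we divide the points of each unmarked cell with more than $k$ points into groups of between $k$ and $2k$ points. For each group we compute a centerpoint $p$ in internal memory. A Neighbors query finds the lowest segment $s^+$ of $\Lambda_j(I,J)$ on or above $p$, and the highest segment $s^-$ strictly below $p$. Those that exist become separators. The cell containing $p$ is now a gap, and we mark it. At the end of the round we distribute the points of each old cell to its new cells, by recursively splitting at the median new separator.

Consider a new unmarked cell and any group of the old cell containing it. The new cell lies strictly above the group's $s^+$, or on or below its $s^-$. It is therefore contained in a halfplane that avoids $p$, and by (C) it receives at most $\frac23$ of the group. So it receives at most $\frac23$ of the points of the old cell. After $O(\log N)$ rounds all unmarked cells are light, which proves Invariant 1.

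A round creates at most $2|A_j(I,J)|/k$ separators. There are $\tilde O(\Delta n_j/B)$ pairs, so (3) gives Invariant 2. It also bounds the cost of the step by amortized $\tilde O(\Delta n_j/B)$ IOs.

(*v*) One Neighbors query per cell yields the fringes, and the leaf links cost $\tilde O(1)$ IOs per leaf. It remains to build the catalogs.

Level $j+1$ has $\tilde O(\Delta^2n_j/B)$ nodes and cells. Each node or separator gives rise to entries in $O(\Delta H^3)$ catalogs: there are $O(H)$ choices for each of $U$ and $I$, and $O(\Delta H)$ choices for $J$. Hence there are $\tilde O(\Delta^3n_j/B)$ entries, each with $\tilde O(\Delta)$ pointers. We find the entries by binary searches among the cells, sort them, and find each pointer by another binary search. The total cost is $\tilde O(\Delta^4n_j/B)$ IOs.

**Analysis.** Level $j$ is rebuilt once every $n_j/\Delta$ updates. Summing over the levels, an update costs amortized $\tilde O(\Delta^5/B)=O(\Delta^6/B)$ IOs.

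Each node and cell occupies $O(1)$ blocks. The catalogs of level $j$, stored consecutively, occupy $\tilde O(1+\Delta^4n_j/B^2)$ blocks. Since $n_j\le\Delta n$, the total space, including $\mathcal R$ and the log, is $\tilde O(\Delta^2n/B)=O(\Delta^3n/B)$ blocks.

## 5 Ray shooting queries

Let $q$ be the query point. The *output* is the set of the $k$ first segments of $Z$ on the ray from $q$. The query maintains:

- a level $j$;
- a slab $I$ containing $q$, which is a node of the common binary tree;
- an initial part $\sigma$ of the ray;
- a set $G$ of *ghosts*;
- a set of *candidates*, of which only the $k$ lowest are kept.

A segment is *active* if it meets the vertical line through $q$ and does not span $I$. It is *fresh* if it belongs to each of $Z,Z_0,\dots,Z_j$.

Initially $j=0$, the slab $I$ is the plane, and $\sigma$ is the whole ray. We read the last $t-t_0<k$ updates and set $G=Z_0\setminus Z$. The candidates are the segments of $Z\setminus Z_0$ on the ray. The query then makes two kinds of moves.

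**Advance** is given at most $k$ segments of $D_j$, including all active segments of $D_j$ that meet $\sigma$. If $j$ is even, those given segments that are active, meet $\sigma$ and are not in $G$ become candidates. If $j$ is odd, all given segments are added to $G$. Then $j$ is incremented.

**Narrow** is given the strip $J$ of $I$ containing $q$, and the $F$ first segments of $\Lambda_j(I,J)$ on the ray. Those that meet $\sigma$ and are not in $G$ become candidates. Then $I$ is replaced by $J$.

While $j<m$, we choose a move as follows. If $I$ is internal in $T_j$, let $J$ be its strip containing $q$, and let $\gamma$ be the cell of $(I,J)$ containing $q$.

(*a*) *$I$ is not internal in $T_j$.* Then $I$ is contained in a leaf of $T_j$, and every active segment has an endpoint inside this leaf. We advance, using the segments stored at the leaf.

(*b*) *$I$ is internal, and the ray hits fewer than $F$ segments of $\Lambda_j(I,J)$ inside $\gamma$.* Then the fringe of $\gamma$ contains the $F$ first segments of $\Lambda_j(I,J)$ on the ray. We narrow.

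(*c*) *$I$ is internal, and the ray hits at least $F$ segments of $\Lambda_j(I,J)$ inside $\gamma$.* Then $\gamma$ is not a gap, so it is light. We replace $\sigma$ by $\sigma\cap\gamma$. Every active segment of $D_j$ that meets $\sigma$ is now among those stored at $\gamma$, and we advance using them.

The fringe of $\gamma$ tells whether (*b*) or (*c*) applies. When $j=m$, we return the candidates.

**Correctness.** We show that two statements hold throughout.

- **(Q1)** No ghost is fresh. Every active segment of $Z_j$ that meets $\sigma$ is fresh or a ghost. Moreover $|G|\le(j+1)k$.
- **(Q2)** All candidates are segments of $Z$ on the ray. Every output segment meets $\sigma$, and it is a candidate or is fresh and active.

Both hold initially. Shrinking $\sigma$ or $I$ preserves (Q1). By (Q1), every new candidate is fresh and hence in $Z$. It follows that an output segment is never displaced from the $k$ lowest candidates. Note also that $|G|\le mk=F-k$ while $j<m$.

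Suppose $\sigma$ is shortened in case (*c*). Then at least $F$ active segments of $Z_j$ meet the shortened $\sigma$. By (Q1), at least $k$ of them are fresh and so belong to $Z$. Hence every output segment still meets $\sigma$.

Consider Narrow, and a fresh output segment $s$ that ceases to be active. It spans $J$ but not $I$, so $s\in\Lambda_j(I,J)$. Every segment of $\Lambda_j(I,J)$ before $s$ on the ray meets $\sigma$, and is therefore fresh or a ghost. Fewer than $k$ of these are fresh, since $s$ is in the output, and at most $F-k$ are ghosts. So $s$ is among the first $F$, and becomes a candidate.

Consider Advance with $j$ even, where $Z_{j+1}=Z_j\setminus D_j$. Segments of $Z_{j+1}$ keep their status, so (Q1) is preserved. An active output segment that ceases to be fresh lies in $D_j$, meets $\sigma$ and is not a ghost. It therefore becomes a candidate.

Consider Advance with $j$ odd, where $Z_{j+1}=Z_j\cup D_j$. Fresh segments stay fresh, so (Q2) is preserved. No segment of $D_j$ is fresh, and the active ones meeting $\sigma$ become ghosts. At most $k$ ghosts are added, so (Q1) is preserved.

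Since $Z_m=\emptyset$, no segment is fresh at the end. By (Q2), the candidates are then exactly the output.

**Analysis.** We first count the moves, using the potential $\Phi=\lceil\log_\Delta w_j(I)\rceil\ge0$. Level 0 has at most $n_0/\Delta=k$ nodes and cells, so initially $\Phi=O(1)$. By (1), each of the $m$ advances increases $\Phi$ by at most $\lceil\log_\Delta(k+1)\rceil=O(1)$. By (2), each narrowing decreases $\Phi$ by at least one. There are thus $O(m)=O(\log_BN)$ moves.

It remains to perform a move in $O(1)$ IOs. The ghosts, the candidates, a fringe and a list of strips each fit in $O(1)$ blocks. On entering a level, we find the leaf containing $q$ by following the leaf link and scanning at most $k+1$ array entries. Its ancestor list shows whether $I$ is internal, and gives the address of $I$ if so.

We must also find the cell containing $q$. At level 0, leaves and cells are found by scanning. Suppose that we advance from level $j$ with slab $I$. At level $j+1$ we then visit pairs $(U_0,U_1),(U_1,U_2),\dots$, where $U_0=I$.

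If the advance was by case (*a*), every separator of these pairs is in $A_j$ and has an endpoint inside $I$. This endpoint lies in the leaf of $T_j$ that we used. Each pair therefore has at most $k$ separators, and we scan them.

If the advance was by case (*c*), we know a light cell $\gamma$ of a pair $(I,J)$ that contains $q$. At $U_r$ we hold the lowest entry $\gamma_r$ of $C(I,J,U_r)$ that is not below $\gamma$. The cell $\gamma$ points to $\gamma_0$. The entry $\gamma_r$ points to $\gamma_{r+1}$, because every cell listed in $C(I,J,U_{r+1})$ is also listed in $C(I,J,U_r)$.

Every cell of $(I,J)$ containing a separator of $(U_r,U_{r+1})$ is listed in $C(I,J,U_r)$. Hence $\gamma_r$ also points to the lowest such separator lying in $\gamma$ or a higher cell. The separators in lower cells pass below $q$, and those in higher cells pass above $q$. At most $k$ lie in $\gamma$, since $\gamma$ is light. Scanning $k+1$ separators from the pointer therefore finds the cell of $(U_r,U_{r+1})$ containing $q$.

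A query never accesses $\mathcal R$, so its bound is worst-case. This proves Theorem 3.

## 6 Linear space

We now handle an *epoch* of $\lceil N/\Delta^7\rceil$ updates, starting from a set $S_0$ of at most $N$ *old* segments. Segments inserted during the epoch are kept in an instance of Theorem 3. The serial number tells whether a deletion concerns this instance or an old segment. It remains to support deletions and queries on $S_0$. An old segment is *live* if it has not been deleted.

We put only a small set of long segments, the guards, into the structure of Theorem 3. Representing groups of segments by their longest members is a known way to save space [8, 13], and searching both above and below the query point follows [15, 17]. As in [10], the guards outnumber the deletions that can cancel them. As in Chan [12], a group that has suffered many deletions is moved elsewhere.

**Structure.** We rank $S_0$ by (B). We draw a vertical *boundary* at every $B$th endpoint in $x$-order, and one more between any two consecutive such boundaries. Over the resulting slabs we build an interval tree of degree $\Delta$.

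A segment that crosses no boundary belongs to the leaf containing it, and a leaf receives $O(B)$ segments. Any other segment belongs to the highest node where it crosses a boundary between children. The leftmost such boundary is its *anchor*. All segments meeting a given vertical line belong to the $O(\log_BN)$ nodes on the search path for that line.

The segments of an internal node are divided, in rank order, into *bundles* of $B$ segments, the last possibly smaller. They form the leaves of a *bundle tree* of degree $\Delta$. There are $O(N/B)$ bundles and nodes in total.

The *range* of a bundle tree node is the interval from the smallest to the largest rank below it. For each child and each anchor, the node stores the highest segment below that child with that anchor. A segment can thus be routed to its bundle by comparisons along its anchor, without knowing its rank.

We also need the following search: given a rank and a root-to-leaf path of the interval tree, find all bundles on the path whose range contains the rank. For this, each node keeps a sorted list of $-\infty$ and the smallest ranks of all bundles in its subtree. An entry points to its predecessor in the list of each child, and to the last bundle of the node that starts no later than the entry. With a B-tree on the root list, the search takes $O(\log_BN)$ IOs. The lists occupy $\tilde O(\Delta N/B)=O(N)$ words.

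Let $\kappa=\lfloor B/\Delta^4\rfloor$ and $\theta=\lfloor B/\Delta^5\rfloor$. In each bundle and for each anchor, the $\kappa$ segments with that anchor that reach farthest left, and the $\kappa$ that reach farthest right, are *guards*.

Each bundle tree node stores its *shadow*, the union of the $x$-ranges of the non-guards below it, live or not. A shadow is a union of at most $\Delta$ intervals, one for each anchor.

Finally we keep two sets $\mathcal W$ and $\mathcal P$, defined below. Each is stored in two instances of Theorem 3, one for upward and one for downward rays. The records in $\mathcal P$ carry their ranks.

**Updates.** A deletion travels down the interval tree, and then down a bundle tree, through buffers at the internal nodes. A buffer with more than $\theta$ deletions forwards all of them one step. When a deletion reaches its bundle or interval tree leaf, the segment is *marked*.

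A deletion is *settled* as soon as one of the following happens.

- Its segment is marked.
- It is in the buffer of a bundle tree node whose shadow does not contain the $x$-range of the segment. In this case we know that the segment is a guard. The deletion is flagged as settled and continues to travel.

We maintain that $\mathcal W$ is the set of segments with an unsettled deletion, and that $\mathcal P$ is the set of guards that are live or in $\mathcal W$. A segment thus enters $\mathcal W$ when it is deleted. When the deletion is settled, the segment leaves $\mathcal W$, and also leaves $\mathcal P$ if it is a guard. Both sets are subsets of $S_0$, so their segments are disjoint.

Once a bundle has at least $\kappa/2$ marked segments, we *dissolve* it: all its segments become guards. The unmarked new guards are inserted into $\mathcal P$. This preserves the description of $\mathcal P$, since an unmarked non-guard is live or in $\mathcal W$. We then recompute the shadows of the bundle's ancestors, and settle the deletions in their buffers that now qualify.

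Between operations, an undissolved bundle has fewer than $\kappa/2$ marked segments. The buffers on the path to it hold $O(\theta\log_BN)<\kappa/2$ deletions. So fewer than $\kappa$ of its segments are deleted. If a non-guard meets a vertical line, then so do $\kappa$ guards of its bundle with the same anchor, namely those reaching farthest toward that side. Hence:

$(*)$ If a non-guard of a bundle meets a vertical line, then a live guard of the same bundle meets that line.

**Queries.** Let $L$ be the vertical line through $q$. Let $g^-$ and $g^+$ be the nearest live guards on $L$ below and above $q$. Let $\tau$ be the open part of $L$ between them, unbounded on a side where no live guard exists.

Call a bundle tree node, possibly a bundle, *critical* if it has below it both a segment meeting $\tau$ and a non-guard meeting $L$. By $(*)$, it then also has below it a live guard $g$ meeting $L$. This guard is on or above $g^+$, or on or below $g^-$, whereas the segment meeting $\tau$ lies strictly between $g^-$ and $g^+$. Therefore the range of a critical node contains the rank of $g^+$ or of $g^-$.

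Nodes of equal depth in a bundle tree have disjoint ranges. So each bundle tree has at most two critical nodes per depth, and only the bundle trees on the search path for $L$ have any.

Now let $s\in\mathcal W$ meet $\tau$. Its deletion is buffered either on the search path for $L$ in the interval tree, or at a bundle tree node whose shadow contains the $x$-range of $s$. In the second case some non-guard below that node meets $L$, so the node is critical. Thus the number of segments of $\mathcal W$ meeting $\tau$ is
$$O(\theta\log_B^2N)<k .$$

The query asks $\mathcal P$ and $\mathcal W$ for the $k$ first segments above and below $q$. The answers from $\mathcal W$ include all its segments that meet $\tau$. Every segment of $\mathcal P$ meeting $\tau$ is one of these. Hence $g^+$ is the first segment in the upward answer from $\mathcal P$ that is absent from the upward answer from $\mathcal W$, and $g^+$ does not exist if there is no such segment. We find $g^-$ symmetrically.

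The first live old segment above $q$ is either $g^+$ or a non-guard meeting $\tau$. Such a non-guard lies in the interval tree leaf for $L$, or in a critical bundle. We read this leaf, and the $O(\log_BN)$ bundles on the search path whose range contains the rank of $g^-$ or $g^+$. A non-guard meeting $\tau$ is live exactly if it is unmarked and not in $\mathcal W$, and we have the information to test both conditions.

We return the lower of the first live old segment and the first new segment. The query takes worst-case $O(\log_BN)$ IOs.

**Analysis.** Initially there are $O(\Delta\kappa\cdot N/B)=O(N/\Delta^3)$ guards. During the epoch $O(N/(\Delta^7\kappa))$ bundles are dissolved, which creates $O(N/\Delta^3)$ more. A segment enters and leaves each of $\mathcal P$ and $\mathcal W$ at most once. All five instances of Theorem 3 can therefore use $n=\Theta(N/\Delta^3)$, and they occupy $O(N/B)$ blocks. Every tree node occupies $O(1)$ blocks, so the total space is linear.

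An update directly causes $O(1)$ updates to these instances, each costing amortized $O(\Delta^6/B)$ IOs. A deletion is forwarded $O(\log_BN)$ times, at amortized $O(\Delta/\theta)$ IOs each time. Dissolving a bundle costs amortized $O(\Delta^6)$ IOs, which we charge to its at least $\kappa/2$ marked segments. The amortized update cost within the epoch is thus $O(\Delta^{10}/B)$.

## 7 Global rebuilding

After each epoch we rebuild everything [21], setting the parameter $N$ to $\max\{|S|,B^2\}$. This quantity changes by at most a factor of two during an epoch.

The new set $S_0$ is obtained by sorting the previous one together with the updates of the epoch. Ranking it, distributing it to the nodes, and building the trees and lists of Section 6 takes $\tilde O(\Delta N/B)$ IOs. Inserting the guards into $\mathcal P$ takes $O(N/\Delta^3\cdot\Delta^6/B)=O(\Delta^3N/B)$ IOs. Divided among the $\lceil N/\Delta^7\rceil$ updates of the finished epoch, this is $O(\Delta^{10}/B)$ IOs per update. Since $\Delta^{10}=O(B^\varepsilon)$, Theorem 1 follows.

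Finally, suppose that deletions supply only endpoints. A B-tree on $S$ then recovers the serial number, using linear space and $O(\log_BN)$ IOs per update. Alternatively, we can store all of $S$ in the structure of Theorem 3 with $n=2N$, and rebuild it every $N/2$ updates. This keeps the update bound of Theorem 1 and uses $O(\Delta^3N/B)=O(N/B^{1-\varepsilon})$ blocks.

## Appendix: Notation

| Symbol | Meaning |
|---|---|
| $\Delta$, $k$ | Degree $\lceil B^{\varepsilon/10}\rceil$, batch size $\lfloor B/\log N\rfloor$ |
| $m$, $F$, $H$ | Index of the last level, fringe parameter $(m+1)k$, tree height |
| $Z_j$, $D_j$, $n_j$ | Version, its difference from $Z_{j+1}$, bound on the size of that difference |
| $A_j$ | $D_j$ together with the separators of level $j+1$ |
| $T_j$, $w_j(I)$ | Tree of level $j$, number of its leaves meeting $I$ |
| $\Lambda_j(I,J)$ | Segments of $Z_j$ spanning $J$ but not $I$ |
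| $C(I,J,U)$ | Catalog linking two consecutive levels |
| $\sigma$, $G$ | Remaining part of the ray, ghosts |
| $\mathcal R$ | Structure with slow queries |
| $\kappa$, $\theta$ | Guards per bundle, anchor and direction; buffer capacity |
| $\mathcal P$, $\mathcal W$ | Stored guards, segments with unsettled deletions |
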